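# Curvature invariants and the regularity of time-dependent horizons without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A horizon placed in a time-dependent metric often becomes singular, and conditions that keep its curvature finite have recently been given in spherical symmetry. We find necessary and sufficient conditions for regularity at every order of differentiability, without symmetry or field equations. For metrics that are smooth in the proper distance to a non-degenerate horizon, a $C^{m+1,1}$ extension through the horizon surface at finite time exists exactly when the traces of the powers of the Ricci tensor and the scalars $|\nabla^n\mathrm{Ric}|^2$, $n\le m$, are bounded. Equivalently, the near-horizon coefficients of the metric are explicit finite sums of exponentials of time. The recently proposed regular embedding of a black hole in an expanding universe turns out to be singular for every non-constant scale factor. The corresponding black bounces are smooth for exactly three modes of time dependence, one of which makes the horizon radius evolve. Energy conditions and the future horizon are also analysed.

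## I. Introduction

Stationary horizons are well understood, but it is much less clear what time dependence a horizon can tolerate. The question goes back to the McVittie metric [1]. Davidson, Rubin and Verbin [2] and Faraoni and Rinaldi [3] argued that a static spherical horizon cannot exist in an evolving universe, while Cadoni et al. [4] constructed cosmologically coupled black holes with regular horizons. The event horizon of the McVittie family was studied by Nolan [5], and Li [6] found its optimal differentiability for a barotropic fluid with a positive cosmological constant.

A general treatment was given by Nojiri, Odintsov, Sáez-Chillón Gómez and Salazar Cuadros [7] for the metric

$$
ds^2=-e^{2\nu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+e^{2\xi(t,r)}d\Omega^2 . \tag{1}
$$

They showed that the curvature generically diverges where $e^{2\nu}$ vanishes, gave conditions that remove this divergence, and deduced that the horizon radius is constant. They then built time-dependent black holes and black bounces obeying these conditions. Their conditions involve only the undifferentiated curvature, and they leave open whether the spacetime can be continued.

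More is known without time dependence. Medved, Martin and Visser [8] characterised finite algebraic invariants at static and stationary horizons by writing the divergent terms as sums of squares (see also [9]). Pravda and Zaslavskii [10] noted that invariants with derivatives may still diverge. Rácz and Wald [11] constructed bifurcation surfaces for Killing horizons. For static spherical metrics, parity conditions govern smoothness at the horizon [12] and finiteness of all invariants at the centre [13]. In general, however, Lorentzian invariants do not control the curvature [14].

In this paper we show the following.

1. For time-dependent horizons with no symmetry, one sequence of scalar invariants decides the differentiability of the extension at every order.
2. The allowed time dependence is explicit. In normal coordinates, the coefficient of order $j$ may contain only $e^{j\tau},e^{(j-2)\tau},\dots,e^{-j\tau}$, where $\tau$ is time in units of the inverse surface gravity.
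3. The models of [7] with a non-degenerate horizon are singular, apart from exceptions that we list. The radius of a regular horizon need not be constant.
4. A horizon whose metric is constant has bounded curvature under the dominant energy condition. A regular perfect fluid with causal sound speed makes the horizon smooth.

The main step is that the first divergent derivative of the Riemann tensor is always purely electric, so that its square has a definite sign. This extends the sum-of-squares argument of [8]. It also resembles the classical analysis of discontinuities across a non-characteristic surface [15].

The paper is organised as follows. Section II describes the class of metrics, and Section III derives the regularity conditions. Section IV applies them to the models of [7]. Section V deals with the matter, Section VI with the future horizon, and Section VII contains the conclusions.

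## II. Time-dependent metrics with a horizon

Let $S$ be a closed manifold of dimension $d-2\ge1$ with coordinates $x^A$. For $t$ in an open interval and small $\rho>0$, we consider

$$
g=-\kappa(t,x)^2\rho^2dt^2+d\rho^2+h_{AB}(t,x)\,dx^Adx^B+\rho P . \tag{2}
$$

Here $\kappa>0$ and the Riemannian metric $h$ are smooth. The term $P$ is any quadratic form in $\rho\,dt$, $d\rho$ and $dx^A$ whose coefficients are smooth up to $\rho=0$. The *static frame* is $\big((\kappa\rho)^{-1}\partial_t,\partial_\rho,\partial_A\big)$.

The metric (1) has this form, with $\rho\propto\sqrt{r-r_h}$, when its coefficients $e^{2\nu}$, $e^{-2\lambda}$, $e^{2\xi}$ are smooth, the first two have simple zeros at $r=r_h$, and the slope of $e^{-2\lambda}$ there is independent of $t$. This covers the explicit models of [7] with a non-degenerate horizon. The class also contains the subextremal Kerr metric in corotating coordinates and its time-dependent deformations by a term $\rho P$. As in [7], the boundary under study is $\rho=0$ at finite $t$. Late times are treated in Section VI.

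Throughout, $O(\rho^j)$ means $\rho^j$ times a function that is smooth up to $\rho=0$. Every polynomial curvature invariant is $O(\rho^{-N})$ for some $N$. It is therefore bounded as $\rho\to0$ at each fixed $(t,x)$ if and only if it is $O(1)$.

We set $\tau=\int^t\kappa(t',x)\,dt'$. Since $\kappa\rho\,dt=\rho\,d\tau-\rho\,(\partial_A\tau)dx^A$, the form (2) is preserved, now with $\kappa=1$. We write $e_0=\rho^{-1}\partial_\tau$, $e_1=\partial_\rho$, $e^0=\rho\,d\tau$, and introduce Cartesian coordinates

$$
z^0=\rho\sinh\tau,\qquad z^1=\rho\cosh\tau,\qquad z^\pm=z^1\pm z^0=\rho e^{\pm\tau}.
$$

The Cartesian components of the metric are then

$$
g=\eta_{ab}\,dz^adz^b+h+O(\rho). \tag{3}
$$

A derivative $\partial_a=\partial/\partial z^a$ lowers the order in $\rho$ by one, whereas $\partial_A$ preserves it. On compact time intervals, Cartesian and static components are related by bounded invertible matrices.

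As shown in the Appendix, a change of coordinates that is the identity at $\rho=0$ and preserves (3) brings the metric to the normal form

$$
g=-\rho^2d\tau^2+d\rho^2+\alpha\,\zeta^2+2\beta_A\,\zeta\,dx^A+q_{AB}\,dx^Adx^B+O(\rho^\infty), \tag{4}
$$

where $\zeta=\rho^2d\tau=z^1dz^0-z^0dz^1$. The coefficients have expansions

$$
\alpha\sim\sum_{j\ge-1}\alpha_j\rho^j,\qquad \beta\sim\sum_{j\ge0}\beta_j\rho^j,\qquad q\sim\sum_{j\ge0}q_j\rho^j,\qquad q_0=h,
$$

with $\alpha_j,\beta_j,q_j$ depending on $(\tau,x)$.

## III. Horizon singularities

We use the invariants $\mathrm{tr}\,\mathrm{Ric}^l$, $1\le l\le d$, together with the full contractions

$$
\mathcal J_n=\nabla^n\mathrm{Ric}\cdot\nabla^n\mathrm{Ric},\qquad \mathcal K_n=\nabla^n\mathrm{Riem}\cdot\nabla^n\mathrm{Riem}.
$$

Thus $\mathcal K_0$ is the Kretschmann scalar.

### A. Metric of the horizon

Terms of order $\rho^{-2}$ in the curvature arise only from two $z$-derivatives acting on the leading part of (3). They can therefore be computed with $x$ frozen. For a metric $\eta+h(z)$, with $K_a=\frac12h^{-1}\partial_ah$, one has

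$$
R_{ab}=-\partial_a\mathrm{tr}K_b-\mathrm{tr}(K_aK_b),\qquad R_{aA}=0 .
$$

In our case $K_a=k\,\partial_a\tau$ with $k=\frac12h^{-1}\partial_\tau h$. The only non-zero frame components of $\partial_a\partial_b\tau$ are the mixed ones, which equal $-\rho^{-2}$. Writing $\theta=\mathrm{tr}\,k$, we obtain, up to $O(\rho^{-1})$,

$$
R_{00}=-\frac{\partial_\tau\theta+\mathrm{tr}\,k^2}{\rho^2},\qquad R_{01}=\frac{\theta}{\rho^2},\qquad R_{11}=R_{aA}=0 . \tag{5}
$$

Suppose that $\mathrm{tr}\,\mathrm{Ric}^l$ is bounded for $l\le d$. The limit of $\rho^2R^\mu{}_\nu$ then has $d$ vanishing power traces, so it is nilpotent. Since it is block diagonal, its $2\times2$ block is nilpotent too. The determinant of this block is $\theta^2$, so $\theta\equiv0$. Its trace is then $\mathrm{tr}\,k^2$, and $k$ is self-adjoint for $h$, so $k=0$. Hence

$$
\partial_\tau h=0 . \tag{6}
$$

In spherical symmetry this is the constancy of the radius found in [7].

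### B. First divergent derivative of the curvature

Define

$$
L_j=\prod_{l=0}^{j}(\partial_\tau-j+2l)\quad(j\ge0),\qquad L_{-1}=1 .
$$

The kernel of $L_j$ is spanned by $e^{j\tau},e^{(j-2)\tau},\dots,e^{-j\tau}$. Thus $L_j\phi=0$ says that $\rho^j\phi(\tau)$ is a homogeneous polynomial of degree $j$ in $z$, which is zero if $j=-1$.

For any $\phi$ we have

$$
\partial_{a_0}\cdots\partial_{a_j}\big(\rho^j\phi\big)=\frac{L_j\phi}{\rho}\;e^0_{a_0}\cdots e^0_{a_j}. \tag{7}
$$

This is trivial for $j=-1$. For $j\ge0$, the $j$-th derivatives of $\rho^j\phi$ are homogeneous of degree zero, so $z^a\partial_a$ annihilates them. The left side of (7) is therefore a symmetric tensor whose contraction with $e_1=z/\rho$ vanishes, and it must be a multiple of $(e^0)^{\otimes(j+1)}$. The coefficient follows by applying

$$
\partial/\partial z^+=\tfrac12e^{-\tau}(\partial_\rho+\rho^{-1}\partial_\tau)
$$

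$j+1$ times and using $e^0(\partial/\partial z^+)=\frac12e^{-\tau}$.

We call $g$ *regular to order $j$* if its Cartesian components are $\bar g+O(\rho^j)$, where $\bar g$ is polynomial in $z$ with coefficients smooth in $x$. Equation (6) says that $g$ is regular to order one.

Suppose that $g$ is regular to order $j\ge1$, and write

$$
g=\bar g+w+O(\rho^{j+1}),\qquad w_{\mu\nu}=\rho^j\phi_{\mu\nu}(\tau,x),\qquad W_{\mu\nu}=L_j\phi_{\mu\nu}.
$$

All derivatives of $g$ of order at most $j$ are $O(1)$, and so is $g^{-1}$. Derivatives of order $j+1$ are also $O(1)$ if they contain at least one $\partial_A$. By (7), the remaining ones equal $\rho^{-1}(e^0)^{\otimes(j+1)}\otimes W+O(1)$.

It follows that $\nabla^n\mathrm{Riem}=O(1)$ for $n\le j-2$. In $\nabla^{j-1}\mathrm{Riem}$, derivatives of order $j+1$ enter only through the linear part

$$
\tfrac12\big(\partial_\nu\partial_\lambda g_{\mu\sigma}+\partial_\mu\partial_\sigma g_{\nu\lambda}-\partial_\nu\partial_\sigma g_{\mu\lambda}-\partial_\mu\partial_\lambda g_{\nu\sigma}\big)
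$$

of $R_{\mu\nu\lambda\sigma}$. Let $I,J,K,L$ label $e_1$ and an $h$-orthonormal frame on $S$. Substitution gives

$$
\nabla^{j-1}\mathrm{Riem}=\rho^{-1}(e^0)^{\otimes(j-1)}\otimes\mathcal E+O(1),
$$
$$
\mathcal E_{0I0J}=-\tfrac12W_{IJ},\qquad \mathcal E_{0IJK}=\mathcal E_{IJKL}=0 . \tag{8}
$$

The divergent part is thus purely electric. Its Ricci contraction has components $\mathcal E_{00}=-\frac12W_{II}$, $\mathcal E_{0I}=0$ and $\mathcal E_{IJ}=\frac12W_{IJ}$, where repeated indices are summed. Squaring, we find

$$
\mathcal K_{j-1}=\frac{(-1)^{j-1}}{\rho^2}\,W_{IJ}W_{IJ}+O(\rho^{-1}),
$$
$$
\mathcal J_{j-1}=\frac{(-1)^{j-1}}{4\rho^2}\Big[W_{IJ}W_{IJ}+(W_{II})^2\Big]+O(\rho^{-1}). \tag{9}
$$

No cancellation can occur in these sums. If either scalar is bounded, then $W_{IJ}=0$.

To evaluate $W_{IJ}$, we freeze the frame at a point $z$ and move along the straight line $z+se_0$. By (7),

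$$
W_{IJ}=\rho\,\partial_s^{\,j+1}w(e_I,e_J)\big|_{s=0}. \tag{10}
$$

So far the normal form (4) has not been used.

### C. Conditions for regularity

In the normal form, the part of $g$ that is homogeneous of degree $j\ge1$ is

$$
w=\rho^{j-2}\alpha_{j-2}\,\zeta^2+2\rho^{j-1}\beta_{j-1,A}\,\zeta\,dx^A+\rho^jq_{j,AB}\,dx^Adx^B .
$$

Along the line in (10) we have $\zeta(e_1)=-s$. The Leibniz rule and (7) then give

$$
W_{AB}=L_jq_{j,AB},\qquad W_{1A}=-(j+1)L_{j-1}\beta_{j-1,A},\qquad W_{11}=j(j+1)L_{j-2}\alpha_{j-2}. \tag{11}
$$

We therefore introduce the conditions

$$
(C_j):\qquad L_jq_j=0,\qquad L_{j-1}\beta_{j-1}=0,\qquad L_{j-2}\alpha_{j-2}=0
$$

for $j\ge1$, and let $(C_0)$ denote (6). If $(C_j)$ holds, then $w$ is polynomial in $z$. Hence $(C_0),\dots,(C_{j-1})$ imply that $g$ is regular to order $j$.

These results combine as follows. Recall that $C^{m+1,1}$ means that the derivatives of order $m+1$ are locally Lipschitz. For $m=\infty$ it means $C^\infty$.

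> **Theorem.** Let $g$ be of the form (2), and let $m\in\{0,1,2,\dots,\infty\}$. The following are equivalent.
>
> (a) The scalars $\mathrm{tr}\,\mathrm{Ric}^l$, $l\le d$, and $\mathcal J_n$, $n\le m$, are bounded as $\rho\to0$ at each fixed $(t,x)$.
>
> (b) The same holds with $\mathcal K_n$ in place of $\mathcal J_n$.
>
> (c) All static-frame components of $\nabla^n\mathrm{Riem}$, $n\le m$, are bounded as $\rho\to0$.
>
> (d) The conditions $(C_j)$ hold for $0\le j\le m+1$.
>
> (e) For every compact time interval and some $\delta>0$, the region $0<\rho<\delta$ over that interval embeds isometrically, with compact closure, in a spacetime with a $C^{m+1,1}$ metric.
>
> The extension in (e) can be chosen so that $\rho=0$ becomes a spacelike surface isometric to $(S,h)$.

*Proof.* Assume (a) or (b). Section III A gives $(C_0)$. If $(C_0),\dots,(C_{j-1})$ hold and $j\le m+1$, then (9) and (11) give $(C_j)$. Induction proves (d).

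Assume (d) with $m$ finite. Then $g=\bar g+O(\rho^{m+2})$, so all derivatives of $g$ up to order $m+2$ are $O(1)$. This gives (c).

To obtain (e), take a cutoff $\chi(\tau,x)$ that equals one on the region in question and is supported in a slightly larger compact range. On a neighbourhood of $\{z=0\}$ in $\mathbb R^2\times S$, define

$$
\tilde g=\bar g+\chi\,(g-\bar g),
$$

with the last term extended by zero. On the support of $\chi$, $\rho$ is comparable to the Euclidean norm $|z|$. The derivatives of order $n$ of the last term are therefore bounded by a constant times $|z|^{m+2-n}$. Hence $\tilde g$ is $C^{m+1,1}$. It equals $\eta+h$ at $z=0$, so it is Lorentzian nearby, and it agrees with $g$ where $\chi=1$.

If $m=\infty$, Borel's lemma gives a smooth $\bar g$ whose Taylor series in $z$ is the sum of all the homogeneous polynomials. Then $g-\bar g=O(\rho^\infty)$, and the same construction gives a smooth $\tilde g$.

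Clearly (c) implies (a) and (b). So does (e), because these scalars contain at most $m+2$ derivatives of the metric and are locally bounded for a $C^{m+1,1}$ metric. ∎

The theorem also identifies the singularity. Suppose that the first condition to fail is $(C_j)$, with $j\ge1$. The construction above still gives a $C^{j-1,1}$ extension. By (9), $\mathcal K_{j-1}$ diverges exactly as $\rho^{-2}$, with sign $(-1)^{j-1}$, so no $C^{j,1}$ extension through those points exists.

As a check, take a static metric with $\kappa=\kappa(x)$. Then $\beta_0=\tau\,d\ln\kappa$, and $(C_1)$ contains the zeroth law $d\kappa=0$, in agreement with [8].

### D. Role of the assumptions

The form (2) requires smoothness in $\rho$ and a time-independent $g_{\rho\rho}$ at $\rho=0$. Neither requirement can be dropped. Consider, for $z^\pm>0$,

$$
g=dz^+dz^-+Y^2d\Omega^2,\qquad Y=1+(z^-)^{3/2}.
$$

Every polynomial invariant is a polynomial in $Y^{\pm1}$ and the derivatives of $Y$. It is unchanged by the boost $z^\pm\to c^{\pm1}z^\pm$, under which all these derivatives scale with weights of the same sign. It therefore depends on $Y$ alone and is bounded near $z^-=0$. Nevertheless, $R_{--}=-\frac32(z^-)^{-1/2}/Y$ diverges.

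With $z^\pm=\rho e^{\pm t}$, this metric has the form (2) except for non-smooth terms starting at $\rho^{3/2}$. With $z^+=t^4\rho^{4/3}$ and $z^-=t^{-2}\rho^{2/3}$ it becomes

$$
g=-8\rho^2dt^2+\tfrac89t^2d\rho^2+(1+\rho/t^3)^2d\Omega^2 ,
$$

which is smooth in $\rho$ but has a time-dependent $g_{\rho\rho}$. In both charts (a) holds and (c) fails.

## IV. Black hole and wormhole models

The models of [7] deform a static metric $-f\,dt^2+dr^2/f+Y(r)^2d\Omega^2$. Let $f(r_h)=0$, $\kappa=f'(r_h)/2>0$ and $\rho=\int_{r_h}^r dr/\sqrt f$. Then $\tau=\kappa t$, $f=\kappa^2\rho^2+O(\rho^4)$, and $r$ is a smooth function of $\rho^2=z^+z^-$. The static metric is therefore smooth in $z$ and does not contribute to $W$. Below, dots and primes denote derivatives in $t$ and $r$.

### A. Black hole in the FLRW universe

The embedding of the Schwarzschild metric proposed in [7] can be written as

$$
ds^2=-f\,dt^2+\big[1+(a(t)-1)f\big]^2\Big(\frac{dr^2}{f}+r^2d\Omega^2\Big),\qquad f=1-\frac{2M}{r}.
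$$

It is regular to order two, so its curvature is bounded at finite times. Up to a polynomial,

$$
w=2\kappa^2(a-1)\rho^2\,(d\rho^2+h).
$$

Along the line in (10), $(\rho\,d\rho)(e_1)$ is constant and $\tau$ increases by $\mathrm{artanh}(s/\rho)$. This gives

$$
W_{11}=2\kappa^2(\partial_\tau^3+2\partial_\tau)a,\qquad W_{1A}=0,\qquad W_{AB}=2\kappa^2(\partial_\tau^3-4\partial_\tau)a\;h_{AB}.
$$

Equation (9) then yields

$$
\mathcal K_1=-\frac{12}{f}\Big[(\dddot a-2\kappa^2\dot a)^2+8\kappa^4\dot a^2\Big]+O(f^{-1/2}). \tag{12}
$$

The horizon is therefore a scalar curvature singularity at every time at which $\dot a\ne0$. No non-constant scale factor avoids this, not even that of de Sitter space. The metric has a $C^{1,1}$ extension and no $C^{2,1}$ extension.

### B. Hayward and Simpson-Visser geometries

The dynamical versions of the Hayward [16] and Simpson-Visser [17] black holes in [7] have $e^{2\nu}=e^{-2\lambda}=f(r)$ and

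$$
e^\xi=Y(r)+f(r)\,\Xi(t),\qquad Y=\sqrt{r^2+r_{\rm throat}^2}.
$$

With $Y_h=Y(r_h)$ we have $w=2\kappa^2\rho^2\,\Xi\,h/Y_h$, up to a polynomial. Hence

$$
\mathcal K_1=-\frac{8\,(\dddot\Xi-4\kappa^2\dot\Xi)^2}{Y_h^2\,f}+O(f^{-1/2}). \tag{13}
$$

This is bounded only for

$$
\Xi=c_0+c_+e^{2\kappa t}+c_-e^{-2\kappa t}. \tag{14}
$$

Conversely, (14) gives

$$
f\,\Xi=\frac{f}{\rho^2}\big[c_0z^+z^-+c_+(z^+)^2+c_-(z^-)^2\big],
$$

which is smooth in a full neighbourhood of $z=0$. The horizon is thus smooth if and only if (14) holds. In particular, making $\Xi$ vary slowly does not remove the singularity.

On the future horizon $z^-=0$ of the smooth models, the radius is

$$
e^\xi=Y_h+\kappa^2c_+(z^+)^2 ,
$$

which is not constant when $c_+\neq0$. There is no conflict with (6), because all finite values of $t$ at $r=r_h$ represent the single surface $z=0$. The constancy found in [7] refers to this bifurcation surface and does not extend along the horizon.

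The singularity can also be felt by infalling light. On an ingoing radial ray with tangent $\ell$, the coordinate $r$ is an affine parameter and $dt/dr=-1/f$. Therefore

$$
\mathrm{Ric}(\ell,\ell)=-2e^{-\xi}\frac{d^2e^\xi}{dr^2}=-2e^{-\xi}\Big[Y''+f''\Xi+\frac{\ddot\Xi-f'\dot\Xi}{f}\Big].
$$

Along the ray, $f$ decays as $e^{-2\kappa t}$. For a power law $\Xi\propto t^b$ with $b\ne0$, this tidal component grows as $t^{b-1}e^{2\kappa t}$ and diverges at finite affine parameter.

## V. Energy-momentum tensor and energy conditions

We now impose $G_{\mu\nu}=8\pi T_{\mu\nu}$. If $g$ is regular to order $j$, then (8) gives

$$
\nabla^{j-1}G=\rho^{-1}(e^0)^{\otimes(j-1)}\otimes\Sigma+O(1),
$$
$$
\Sigma_{0\mu}=0,\qquad \Sigma_{IJ}=\tfrac12(W_{IJ}-W_{KK}\delta_{IJ}). \tag{15}
$$

Since $d\ge3$, $\Sigma$ vanishes only if $W_{IJ}$ does. Once (6) holds, the first singularity is thus a pure stress, with no accompanying energy density or flux. We draw three conclusions about the matter.

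1. *Null energy condition.* Suppose that it holds and that $\tau$ takes all real values at each $x$. Applying (5) to the null vectors $e_0\pm e_1+O(\rho)$ and adding the results gives
$$\partial_\tau\theta\le-\mathrm{tr}\,k^2\le-\frac{\theta^2}{d-2}.$$
A solution that is non-zero somewhere diverges at finite $\tau$, in the past or in the future. Hence $\theta=0$ and $k=0$, so (6) holds.

2. *Dominant energy condition.* Suppose that it holds together with (6). It implies $|G_{IJ}|\le G_{00}$ in any orthonormal frame. By (15) with $j=1$, $G_{00}$ is bounded. Hence $\Sigma=0$, the curvature is bounded, and a $C^{1,1}$ extension exists.

3. *Perfect fluid.* Let $T=(\epsilon+p)U\otimes U+pg$, with $p(\epsilon)$ smooth and $c_s^2=dp/d\epsilon\le1$. Suppose that $\epsilon$ and the static components of $U$ are $O(1)$, and that $\epsilon+p>0$ at $\rho=0$. Then a $C^\infty$ extension exists.

We prove the last statement by induction on $m$. The Ricci tensor is bounded, so the conditions of the theorem hold for $m=0$.

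If they hold for some $m$, then $g$ is regular to order $m+2$, and $T$ is a polynomial in $z$ plus $O(\rho^m)$. The same is true of $\epsilon$ and $U$. Indeed, they are smooth functions of $(g,T)$, because $-\epsilon$ is a simple eigenvalue of $T^\mu{}_\nu$ with eigenvector $U$. By (7), their $z$-derivatives of order $m+1$ equal $\rho^{-1}(e^0)^{\otimes(m+1)}$ times some $\delta\epsilon$ and $\delta U$, up to $O(1)$, with $U\cdot\delta U=0$.

By the chain rule, $\Sigma/8\pi$ is the first variation of $T$ under $(\delta\epsilon,\delta U)$ at fixed $g$. Write $e_0=\Gamma U+e_0^\perp$, so that $\Gamma\ge1$ and $|e_0^\perp|^2=\Gamma^2-1$. The components of $\Sigma_{0\mu}=0$ along and orthogonal to $U$ read

$$
\Gamma\,\delta\epsilon=(\epsilon+p)\,e_0\cdot\delta U,\qquad (\epsilon+p)\,\Gamma\,\delta U=c_s^2\,\delta\epsilon\;e_0^\perp .
$$

Eliminating $\delta U$ gives

$$
\big[(1-c_s^2)\Gamma^2+c_s^2\big]\delta\epsilon=0 .
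$$

The bracket is at least one, so $\delta\epsilon=0$, $\delta U=0$ and $\Sigma=0$. By (11), $(C_{m+2})$ holds, which completes the induction.

## VI. Future horizon in spherical symmetry

The theorem concerns compact time intervals. In spherical symmetry we can also reach the future horizon. Write $g=\gamma+e^{2\xi}d\Omega^2$, and let $K$ and $\Box$ be the Gauss curvature and the d'Alembertian of the two-dimensional metric $\gamma$. Assume that the conditions of the theorem hold with $m=\infty$ near $\tau=0$.

The construction of Section III preserves spherical symmetry. Its smooth extension therefore has null coordinates in which $\gamma=-e^{2\omega}du\,dv$ and the ray $\tau=0$ is $u=-v$, $v>0$. We continue $u$ and $v$ along the radial light rays of the original spacetime, and suppose that this spacetime contains the triangle

$$
\Delta=\{-v\le u<0,\ \ v\le v_0\}.
$$

The missing side $u=0$ is the future horizon. For static $\gamma$ it lies at $t=+\infty$.

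We show that *the metric functions $\omega$ and $\xi$ extend smoothly across $u=0$, for sufficiently small $v_0$, if and only if all the scalars $\Box^nK$ and $\Box^ne^\xi$, $n\ge0$, are bounded on such a triangle.* Necessity is clear.

For sufficiency, we use

$$
\partial_u\partial_v\omega=\tfrac14e^{2\omega}K,\qquad \partial_u\partial_v\psi=-\tfrac14e^{2\omega}\,\Box\psi , \tag{16}
$$

where $\psi$ is any scalar. By the theorem, all derivatives of $\omega$, $K$ and $e^\xi$ are bounded on the initial line $u=-v$.

The past of a point of $\Delta$ is a compact triangle, on which d'Alembert's formula gives

$$
\sup|\omega|\le C_0+C_1v_0^2\,e^{2\sup|\omega|}.
$$

Here $C_0$ depends only on the initial data and $C_1$ only on $\sup_\Delta|K|$. Choose $v_0$ with $C_1v_0^2e^{2C_0+2}<1$. A continuity argument in $u+v$ then gives $|\omega|<C_0+1$ on $\Delta$.

Now consider the family consisting of $\omega$ and all $\Box^nK$ and $\Box^ne^\xi$. By (16), the derivative $\partial_u\partial_v$ of each member is $\pm\frac14e^{2\omega}$ times another member. Suppose that all members have bounded derivatives up to order $N$. Then (16) bounds their mixed derivatives of order $N+1$. It also bounds $\partial_v\partial_u^{N+1}$ and $\partial_u\partial_v^{N+1}$ of each member. Integrating these from the initial line, in $v$ and in $u$ respectively, bounds the pure derivatives of order $N+1$.

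By induction, all derivatives of $\omega$ and $e^\xi$ are bounded on the convex set $\Delta$. Whitney's extension theorem continues them smoothly across its boundary, and $e^\xi$ remains positive when $v_0$ is small.

## VII. Conclusions

We have obtained necessary and sufficient conditions for the regularity of time-dependent non-degenerate horizons of the form (2), in any dimension $d\ge3$ and without symmetry. Bounded curvature, the aim of the conditions in [7], is the first level of an infinite hierarchy and is equivalent to a $C^{1,1}$ extension. Each further derivative of the metric is controlled by one more invariant, and the permitted time dependence is given by the conditions $(C_j)$.

The FLRW embedding of [7] fails at the second level for every non-constant scale factor. Its Hayward and Simpson-Visser black holes are smooth only in the case (14), where the horizon radius may evolve. These results do not affect the horizonless wormholes of that work.

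Degenerate horizons and the McVittie metric lie outside the class (2) and are not covered. The extension across the future horizon has been established only in spherical symmetry.

## Appendix: Normal coordinates

We start from (2) with $\kappa=1$, on a compact range of $(\tau,x)$. For any function $\hat\rho=\rho+O(\rho^2)$, the inverse metric gives

$$
\nabla\hat\rho=\partial_\rho+O(1)\,\partial_\tau+O(\rho)\,\partial_\rho+O(\rho)\,\partial_A,\qquad |\nabla\hat\rho|^2=1+O(\rho).
$$

Suppose that $|\nabla\hat\rho|^2=1+E\rho^j+O(\rho^{j+1})$ with $j\ge1$ and $E=E(\tau,x)$. Adding $c(\tau,x)\rho^{j+1}$ to $\hat\rho$ changes this expression by

$$
2(j+1)c\,\rho^j+O(\rho^{j+1})+O(\rho^{2j}).
$$

Since $2j\ge j+1$, the choice $c=-E/(2j+2)$ removes the error of order $j$. Iteration and Borel's lemma give a function $\hat\rho$ with $|\nabla\hat\rho|^2=1+O(\rho^\infty)$.

The field $\nabla\hat\rho$ is smooth up to $\rho=0$ and transverse to it. We define $\hat\tau$ and $\hat x$ to be constant along its integral curves and equal to $\tau$ and $x$ at $\rho=0$. Then $\hat\tau=\tau+O(\rho)$ and $\hat x=x+O(\rho^2)$. The coframe $(\hat\rho\,d\hat\tau,d\hat\rho,d\hat x^A)$ therefore differs from $(\rho\,d\tau,d\rho,dx^A)$ by $O(\rho)$, and the form (2) is preserved.

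Dropping the hats, we have by construction

$$
g_{\rho\tau}=g_{\rho A}=0,\qquad g_{\rho\rho}=1+O(\rho^\infty).
$$

The form (2) gives $g_{\tau\tau}=-\rho^2+O(\rho^3)$, $g_{\tau A}=O(\rho^2)$ and $g_{AB}=h_{AB}+O(\rho)$. This is the normal form (4).
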